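\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\eg}{e^{-\gamma}}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title{Generalized Euler Constants as Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g_r$ be the Euler constant of the integers sieved by the first $r$
primes. Diamond and Ford proved that the Riemann hypothesis holds if and only
if $\g_r>\exp(-\g)$ for every $r$, and that $\g_r$ both rises and falls
infinitely often. We give short proofs, based on a formula for $\log\g_r$ as a
minimum. They need no machine computation, no explicit prime number estimates
from the literature, and no appeal to Littlewood's oscillation theorem.
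\end{abstract}

\maketitle

\section{Introduction}

Euler's constant $\g$ is what remains of the harmonic sum up to $x$ when
$\log x$ is subtracted. Striking out the multiples of the primes in a finite
set $\P$ leads to the constant
\[
\g(\P):=\lim_{x\to\infty}\Big\{\sum_{\substack{n\le x\\ p\nmid n\ (p\in\P)}}
\frac1n-\delta_\P\log x\Big\},\qquad
\delta_\P:=\prod_{p\in\P}\Big(1-\frac1p\Big),
\]
studied by Diamond and Ford \cite{DF}. If $S(x)$ is the sum above, then
adjoining a new prime $q$ to $\P$ turns it into $S(x)-S(x/q)/q$. Hence
$\g(\P\cup\{q\})=(1-1/q)\g(\P)+\delta_\P(\log q)/q$, and induction gives their
basic formula.

\begin{proposition}\label{formula}
We have $\g(\P)=\delta_\P A(\P)$, where
$A(\P):=\g+\sum_{p\in\P}\frac{\log p}{p-1}$.
\end{proposition}

For the set $\P_r=\{p_1,\dots,p_r\}$ of the first $r$ primes we write $\g_r$,
$\delta_r$ and $A_r$. Mertens' formulas show that $\g_r\to\eg=0.5614\ldots$.
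Table \ref{tab} contains all the values that we shall need.

\begin{table}[!h]
\caption{The first six constants (truncated)}\label{tab}
\begin{tabular}{c|cccccc}
$r$ & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
$\delta_r$ & 1 & 1/2 & 1/3 & 4/15 & 8/35 & 16/77\\
$A_r$ & 0.577 & 1.270 & 1.819 & 2.222 & 2.546 & 2.786\\
$\g_r$ & 0.577 & 0.635 & 0.606 & 0.592 & 0.582 & 0.578
\end{tabular}
\end{table}

We shall prove Theorems 1--4 of \cite{DF}, keeping their numbering. The first
two concern the relative sizes of the constants.

\begin{theorem}\label{comparison}
Every finite set of primes $\P$ satisfies
$\g(\P)\ge\min\{\g_r:0\le r\le\#\P\}$.
\end{theorem}

\begin{theorem}\label{oscillation}
The difference $\g_{r+1}-\g_r$ is positive infinitely often and negative
infinitely often.
\end{theorem}

The central result ties the sign of $\g_r-\eg$ to the Riemann Hypothesis (RH).
Let $\rho$ run over the nontrivial zeros of $\zeta(s)$, with multiplicity, and
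put $\tau=\Im\rho$. On RH we have (\cite{Dav}, Ch.~12)
\begin{equation}\label{beta}
\beta:=\sum_\rho|\rho|^{-2}=2+\g-\log4\pi=0.0461\ldots,
\end{equation}
so the function
\[
F(u):=\sum_\rho\frac{e^{-i\tau u}}{\rho^2}
\]
is real and uniformly continuous, and $|F|\le\beta$.

\begin{theorem}\label{onRH}
If RH is true, then $\g_r>\eg$ for every $r\ge0$. Furthermore, as
$x\to\infty$,
\begin{equation}\label{asym}
\g_{\pi(x)}=\eg\Big(1+\frac{g(x)}{\sqrt x\log^2x}\Big),\qquad
g(x)=2+F(\log x)+o(1).
\end{equation}
In particular, $1.95\le g(x)\le2.05$ once $x$ is large enough.
\end{theorem}

\begin{theorem}\label{RHfalse}
If RH is false, then $\g_r-\eg$ is negative infinitely often and positive
infinitely often.
\end{theorem}

\begin{cor}
RH holds if and only if every $\g_r$ exceeds $\eg$.
\end{cor}

The second half of Theorem \ref{RHfalse} was posed as a problem at the end of
\cite{DF}. In November 2026 Alp\"oge announced a proof of RH, obtained with
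Claude and formalized in Lean (see \cite{Ba}). Granting it, Theorem \ref{onRH}
is unconditional and Theorem \ref{RHfalse} is vacuous. Nothing below depends
on that work.

The only earlier proofs that we know are those of \cite{DF}, whose results are
surveyed in \cite[\S3.8]{La}. There $\g_r$ is compared with sums over the
prime powers up to $p_r$. The comparison loses a term quadratic in
$A_r-\log p_r$. The inequality $\g_r>\eg$ is then obtained from explicit
estimates of Rosser and Schoenfeld, explicit conditional estimates of
Schoenfeld, and a computer check for $p_r<10^6$. Theorem \ref{oscillation} has
a separate proof, resting on Littlewood's $\Omega_\pm$ theorem.

Here we cut the prime powers at $\exp A_r$ when a lower bound is wanted.
\emph{With this choice there is no quadratic loss.} What remains is the error
$E$ in a smoothed form of Mertens' formula, plus a sum of nonnegative terms.
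A single bound for $E$ controls both, for all $r\ge5$. Theorem
\ref{oscillation} then follows in a few lines from Theorems \ref{onRH} and
\ref{RHfalse}. We bypass, and do not reprove, the quantitative oscillation
estimate for $A_{\pi(x)}-\log x$ in \cite[Theorem 5]{DF}.

The facts that we take for granted are classical (see \cite{Dav}, \cite{MV}).
The function $Z(s):=s\zeta(1+s)=1+\g s+\cdots$ is entire of order $1$ and
positive for real $s>-1$. The number $N(T)$ of zeros with $0<\tau\le T$ is
asymptotic to $(T/2\pi)\log T$. We use the prime number theorem in the forms
$\pi(x)\sim x/\log x$ and $\sum_{n\le x}\Lambda(n)/n=\log x-\g+o(1)$. As the
proper prime powers give a convergent series, the second form says that
\begin{equation}\label{PNT}
A_{\pi(x)}=\log x+o(1).
\end{equation}

\section{A minimum formula for $\g(\P)$}\label{sec:min}

From now on $m$ and $n$ denote prime powers, and $c_n:=1/(kp^k)$ for $n=p^k$.
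Define continuous functions on $[0,\infty)$ by
\[
K(u):=\sum_{n\le e^u}c_n(u-\log n),\qquad
M(u):=u\log u+(\g-1)u+\g,\qquad E:=M-K.
\]
Given $\P$ and $u>0$, call $n=p^k$ \emph{misplaced} if $p\in\P$ and $n>e^u$,
or if $p\notin\P$ and $n\le e^u$. Put
\[
D(\P,u):=\sum_{n\text{ misplaced}}c_n\,|u-\log n|\ \ge0,\qquad
L(\P):=\log\big(e^\g\g(\P)\big).
\]

\begin{lemma}\label{min}
For all $u>0$ we have
\[
uL(\P)\le E(u)+D(\P,u),
\]
with equality when $u=A(\P)$.
\end{lemma}

\begin{proof}
Write $A=A(\P)$ and
\[
w_p(u):=\sum_{k\ge1}c_{p^k}(u-\log p^k)
=-u\log\Big(1-\frac1p\Big)-\frac{\log p}{p-1}.
\]
By Proposition \ref{formula}, $L(\P)=\g+\log\delta_\P+\log A$. The tangent line
inequality $\log A\le\log u+A/u-1$ therefore gives
\begin{equation}\label{tangent}
uL(\P)\le M(u)-\sum_{p\in\P}w_p(u),
\end{equation}
with equality when $u=A$. Both $K(u)$ and $\sum_{p\in\P}w_p(u)$ are sums of
terms $c_n(u-\log n)$. On subtracting the second from the first, only the
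misplaced $n$ survive, and each contributes $c_n|u-\log n|$.
\end{proof}

The case $\P=\P_r$, $u=\log p_r$ is used in \cite[\S5]{DF}, where $E(u)/u$ is
called $H(e^u)$. Separating the primes by means of a parameter goes back to
Ramanujan's superior highly composite numbers \cite{Ra}, and $D$ is analogous
to the ``benefit'' used by Nicolas in that subject.

\begin{proof}[Proof of Theorem \ref{comparison}]
Take $u=A(\P)$. We have
\[
w_p(u)=\frac{\log p}{p-1}
\Big(u\int_1^\infty\frac{p-1}{p^\sigma-1}\,d\sigma-1\Big).
\]
The first factor and the integrand decrease with $p$, since $\log t$ is
concave and $t^\sigma$ is convex. So the primes with $w_p(u)>0$ form an initial
segment of the primes, on which $w_p(u)$ decreases. If $\P$ has $r$ members in
this segment, then $\sum_{p\in\P}w_p(u)\le\sum_{p\in\P_r}w_p(u)$. As
\eqref{tangent} holds for $\P_r$ and is an equality for $\P$, we get
$L(\P_r)\le L(\P)$.
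\end{proof}

\section{The sequence $\{\g_r\}$ rises and falls}\label{sec:osc}

We now deduce Theorem \ref{oscillation} from Theorems \ref{onRH} and
\ref{RHfalse}, whose proofs do not use this section. If RH is false, Theorem
\ref{RHfalse} gives both assertions, so assume RH. Then $\g_r$ tends to $\eg$
from above, and hence falls infinitely often.

The rises occur because $F$ has infinite slope at $0$. We have
$\rho^{-2}=|\rho|^{-2}(\rho^{-1}-1)$ and $|e^{-i\tau h}-1|\le|\rho|h$ for
$h>0$. Thus
\[
F(h)-F(0)\ge\sum_\rho\frac{1-\cos\tau h}{|\rho|^2}-\beta h
\ge\frac{h^2}{3}N(1/h)-\beta h.
\]
In the last step we kept only the zeros with $|\tau|\le1/h$, for which
$1-\cos\tau h\ge\tau^2h^2/3\ge|\rho|^2h^2/6$; note that $|\tau|>1/2$ by
\eqref{beta}. Since $N(T)/T\to\infty$, it follows that
$(F(h)-F(0))/h\to+\infty$ as $h\to0^+$. We may therefore fix $h>0$ with
\[
2+F(h)>e^{h/2}\,(2+F(0)).
\]

Following Littlewood's idea \cite{Li} (see also Ingham \cite{In}), we carry
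this behavior from the origin out to infinity. By Dirichlet's theorem on
simultaneous approximation, there is a sequence $u_j\to\infty$ such that
$e^{i\tau u_j}\to1$ for each $\tau$. By absolute convergence,
\begin{equation}\label{recur}
F(u_j+v)\to F(v)\qquad\text{for each real }v.
\end{equation}
Let $a_j=\pi(e^{u_j})$ and $b_j=\pi(e^{u_j+h})$. Then \eqref{asym} gives
\[
\frac{\g_{b_j}-\eg}{\g_{a_j}-\eg}\to
e^{-h/2}\,\frac{2+F(h)}{2+F(0)}>1.
\]
The denominator on the left is positive, so $\g_{b_j}>\g_{a_j}$ for large $j$.
Hence $\g_{r+1}>\g_r$ for some $r$ with $a_j\le r<b_j$. This proves Theorem
\ref{oscillation}.

\begin{remark}
The mean value of $F$ is $0$, while that of $F^2\le\beta|F|$ is positive, so
$F$ takes both signs. By \eqref{recur} we recover the further statement of
\cite{DF} that $\liminf g(x)<2<\limsup g(x)$ on RH.
\end{remark}

\section{Proof of Theorem \ref{onRH}}\label{sec:RH}

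For $s>0$, the Laplace transform of $K(u)$ is
$s^{-2}\sum c_nn^{-s}=s^{-2}\log\zeta(1+s)$, and that of $u\log u$ is
$s^{-2}(1-\g-\log s)$. Hence, unconditionally,
\begin{equation}\label{laplace}
\widehat E(s):=\int_0^\infty E(u)e^{-su}\,du=\frac{\g s-\log Z(s)}{s^2}
\qquad(s>0).
\end{equation}

The next lemma is essentially known; compare \cite[Lemma 4.3]{DF} and
Lamzouri, Li and Soundararajan \cite[Lemma 2.6]{LLS}. It can be read off from
the Hadamard product without contour integration.

\begin{lemma}\label{Elem}
On RH we have
\begin{align}
|E(u)|&\le\frac{1}{18\,ue^{u/2}}\qquad(u\ge\log4),\label{Ebound}\\
E(u)&=\frac{F(u)+o(1)}{ue^{u/2}}\qquad(u\to\infty).\label{Easym}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ run over the zeros $\rho$ and the numbers $3,5,7,\dots$. By the
symmetry $\rho\mapsto1-\rho$, the zeros of $Z$ are the numbers $-\omega$, so
$Z(s)=e^{\g s}\prod_\omega(1+s/\omega)e^{-s/\omega}$. We claim that
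\begin{equation}\label{explicit}
E(u)=\sum_\omega\int_0^\infty\frac{e^{-(\omega+t)u}}{(\omega+t)^2}\,dt
\qquad(u>0).
\end{equation}
Since $|\omega+t|\ge\max(|\omega|,t)$, the term indexed by $\omega$ has modulus
at most $e^{-u\Re\omega}/(u|\omega|^2)$. The right side is therefore
continuous. For $s>0$ its Laplace transform is
\[
\sum_\omega\int_0^\infty\frac{dt}{(\omega+t)^2(s+\omega+t)}
=\frac1{s^2}\sum_\omega\Big\{\frac s\omega-\log\Big(1+\frac s\omega\Big)\Big\}
=\frac{\g s-\log Z(s)}{s^2}.
\]
Fubini's theorem applies here because
$\sum_\omega|\omega|^{-3/2}\int_0^\infty t^{-1/2}(s+t)^{-1}dt<\infty$. Now
\eqref{explicit} follows from \eqref{laplace} and the uniqueness of Laplace
transforms.

Let $u\ge\log 4$. As $3^{-2}+5^{-2}+\cdots<1/4$, our bound for the terms gives
\[
ue^{u/2}|E(u)|\le\beta+\tfrac14e^{-5u/2}\le\beta+\tfrac1{128}<\tfrac1{18}.
\]
Also, replacing $t$ by $t/u$ in \eqref{explicit}, we obtain
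\[
ue^{u/2}E(u)=\sum_\rho e^{-i\tau u}\int_0^\infty
\frac{e^{-t}\,dt}{(\rho+t/u)^2}+O(e^{-5u/2}).
\]
Each integral is bounded by $|\rho|^{-2}$ and tends to $\rho^{-2}$, so
dominated convergence gives \eqref{Easym}.
\end{proof}

\begin{proof}[Proof that $\g_r>\eg$ on RH]
Table \ref{tab} covers $r\le4$, and for $r\ge5$ it shows that
$A_r>\log16=2.772\ldots$. So it suffices to prove that $L(\P)>0$ whenever
$u:=A(\P)\ge\log16$.

Put $y=e^{u/2}\ge4$, and let $m=p^k$ lie in $(y,4y]$. If $p\in\P$, then $m^2$
is misplaced. Since $c_{m^2}=c_m/(2m)$, it contributes $(c_m/m)\log(m/y)$ to
$D(\P,u)$. If $p\notin\P$, then $m$ itself is misplaced, because
$m\le4y\le y^2$. It contributes $c_m\log(y^2/m)\ge c_m\log(4y/m)$. Different
$m$ give different terms, so
\begin{equation}\label{tent}
D(\P,u)\ge\frac1{4y}\sum_{y<m\le4y}c_m
\min\Big\{\log\frac my,\ \log\frac{4y}m\Big\}=\frac{\nabla K}{4y},
\end{equation}
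where $\nabla f:=f(\log y)-2f(\log2y)+f(\log4y)$. The equality comes from
applying $\nabla$ to each term of $K(v)=\sum_m c_m\max(v-\log m,0)$.

The three points in $\nabla$ lie in $[u/2,u]$ and are at least $\log4$. By
\eqref{Ebound}, $|E|\le1/(18u)$ at each of them. Since $M''(v)=1/v$ and
$\log2>2/3$,
\[
\nabla K=\nabla M-\nabla E\ge\frac{(\log2)^2}{u}-\frac4{18u}>\frac2{9u}.
\]
Now \eqref{tent} and \eqref{Ebound} give $D(\P,u)>1/(18uy)\ge|E(u)|$. By Lemma
\ref{min}, $uL(\P)=E(u)+D(\P,u)>0$.
\end{proof}

For \eqref{asym} we need the true size of $D$, which does not depend on RH.

\begin{lemma}\label{Dlem}
Let $x\to\infty$ and $u=\log x+o(1)$. Then
\[
D(\P_{\pi(x)},u)\ge\frac{2+o(1)}{\sqrt x\log x},
\]
with equality if $u=\log x$.
\end{lemma}

\begin{proof}
Put $y=e^{u/2}\sim\sqrt x$. The squares of the primes $p\in(y,x]$ are
misplaced, and each contributes $p^{-2}\log(p/y)$. Extending their sum to all
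$p>y$ changes it by $O(x^{-1}\log x)$. By partial summation, the prime number
theorem and dominated convergence,
\begin{align*}
\sum_{p>y}\frac{\log(p/y)}{p^2}
&=\frac1{y^2}\int_1^\infty\pi(yt)\,\frac{2\log t-1}{t^3}\,dt\\
&\sim\frac1{y\log y}\int_1^\infty\frac{2\log t-1}{t^2}\,dt
=\frac1{y\log y}\sim\frac2{\sqrt x\log x}.
\end{align*}
If $u=\log x$, every other misplaced number has the form $n=p^k>x$ with
$k\ge3$, and contributes at most $(\log n)/n$. There are $O(t^{1/3})$ such
numbers up to $t$, so they contribute $O(x^{-2/3}\log x)$ in all.
\end{proof}

Apply Lemma \ref{min} to $\P=\P_{\pi(x)}$ twice. The choice $u=\log x$ bounds
$L(\P)$ from above. The choice $u=A(\P)$, which is $\log x+o(1)$ by
\eqref{PNT}, gives an equality and so bounds it from below. By \eqref{Easym},
Lemma \ref{Dlem} and the uniform continuity of $F$, the two bounds agree:
\[
L(\P_{\pi(x)})=\frac{2+F(\log x)+o(1)}{\sqrt x\log^2x}.
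\]
Exponentiating gives \eqref{asym}. Since $|F|\le\beta<0.05$, Theorem
\ref{onRH} is proved.

\section{Sign changes of $\g_r-\eg$ if RH is false}\label{sec:false}

We use Landau's theorem (\cite{MV}, Lemma 15.1) in the following form. Suppose
that $f$ is continuous on $[0,\infty)$ and eventually nonnegative, and that its
Laplace transform has a finite abscissa of convergence $\sigma_0$. Then the
transform is analytic for $\Re s>\sigma_0$ and singular at $s=\sigma_0$.

\begin{lemma}\label{landau}
Suppose that, for some constant $C$ and one fixed choice of sign,
$Ce^{-u/2}\pm E(u)\ge0$ for all large $u$. Then RH holds.
\end{lemma}

\begin{proof}
By \eqref{laplace}, the Laplace transform of this function is
\[
\frac C{s+1/2}\pm\frac{\g s-\log Z(s)}{s^2}\qquad(s>0).
\]
This expression is analytic at every real $s>-1/2$, including $s=0$. By
Landau's theorem, $\widehat E(s)$ converges and is analytic for $\Re s>-1/2$.
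The identity $Z(s)=\exp\{\g s-s^2\widehat E(s)\}$ extends to that half-plane,
so $Z$ has no zeros there.
\end{proof}

Suppose first that $\g_r\ge\eg$ for all large $r$. Lemmas \ref{min} and
\ref{Dlem}, with $x=e^u$, show that for large $u$
\[
E(u)\ge-D(\P_{\pi(x)},u)\ge-e^{-u/2}.
\]
So RH holds, by Lemma \ref{landau}.

Suppose instead that $\g_r\le\eg$ for all large $r$. Since $D\ge0$, the case of
equality in Lemma \ref{min} gives $E(A_r)\le0$ for these $r$. Given a large
$u$, choose $r$ with $A_r\le u<A_{r+1}$. We have
$A_{r+1}-A_r=(\log p_{r+1})/(p_{r+1}-1)\to0$. Thus $p_{r+1}\sim e^u$ by
\eqref{PNT}, and $u-A_r\ll ue^{-u}$. As $K$ is nondecreasing and
$M'(v)=\log v+\g$,
\[
E(u)\le E(A_r)+M(u)-M(A_r)\le(u-A_r)(\log u+\g)\le e^{-u/2}.
\]
Again Lemma \ref{landau} shows that RH holds. This proves Theorem
\ref{RHfalse}.

\begin{thebibliography}{9}

\bibitem{Ba} W.~D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann
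hypothesis}, preprint (2026), arXiv:2612.09198.

\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.

\bibitem{DF} H.~G. Diamond and K. Ford, \emph{Generalized Euler constants},
Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008), 27--41;
arXiv:math/0703508.

\bibitem{In} A.~E. Ingham, \emph{A note on the distribution of primes}, Acta
Arith. \textbf{1} (1936), 201--211.

\bibitem{La} J.~C. Lagarias, \emph{Euler's constant: Euler's work and modern
developments}, Bull. Amer. Math. Soc. \textbf{50} (2013), 527--628.

\bibitem{LLS} Y. Lamzouri, X. Li and K. Soundararajan, \emph{Conditional bounds
for the least quadratic non-residue and related problems}, Math. Comp.
\textbf{84} (2015), 2391--2412.

\bibitem{Li} J.~E. Littlewood, \emph{Sur la distribution des nombres premiers},
C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number
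Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ra} S. Ramanujan, \emph{Highly composite numbers}, Proc. London Math.
Soc. (2) \textbf{14} (1915), 347--409.

\end{thebibliography}

\end{document}
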